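\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\def\R{\mathbb{R}}
\def\G{\mathbb{G}}
\def\dc{\mathrm{d}_c}
\def\M{\mathbf{M}}
\def\N{\mathbf{N}}
\def\F{\mathbf{F}}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{exa}[pro]{Example}

\newenvironment{pf}{\begin{trivlist}\item[]{\bf Proof\ }}
{\mbox{}\hfill\rule{.08in}{.08in}\end{trivlist}}

\title[Flat compactness of normal Rumin currents]{Flat compactness of normal Rumin currents: a short proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Julia and Pansu stated that, in every Carnot group, Rumin currents with bounded normal mass and support in a fixed compact set form a flat compact set. We show that this is false in a $7$-dimensional group. We prove it when the weights of Rumin forms in consecutive degrees do not overlap, as in abelian, Heisenberg, Engel and Cartan groups, and for products of such groups. The proof rests on Cartan's formula and dilations, and needs no pseudo-differential calculus.
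\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A theory of currents needs a compactness theorem. For the currents dual to Rumin's complex, A.~Julia and P.~Pansu \cite[Theorem 1]{JP} stated one in all Carnot groups: a bound on the normal mass and on the support gives compactness in the flat norm. Our aim is an elementary proof. This aim cannot be reached at full strength, because \emph{the statement is false in general} (Theorem \ref{thm:counter}). We prove it under a condition on weights (Theorem \ref{thm:compact}). The condition holds in the usual examples, including the Heisenberg groups, for which the result is quoted in \cite{FP}.

The argument of \cite{JP} dualizes the problem, inverts Rumin's differential by a pseudo-differential operator $K_c$, truncates its kernel and applies Sobolev embeddings. It requires every component of $K_c$ to lower the weight strictly. This is asserted in the first proposition of \cite[Section 3.1]{JP}, with a reference to \cite[Proposition 5.2]{PR}. That reference shows that the component from weight $w$ to weight $v$ gains $w-v$ derivatives, but it does not say that $v<w$. Our condition is the one under which this inequality is automatic.

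We adapt instead the classical smoothing of currents by averaged translations, see \cite[4.1.18]{Fe}. The idea of carrying an averaged Cartan homotopy over to Rumin's complex appears, for Heisenberg groups, in work of A.~Baldi, B.~Franchi and P.~Pansu \cite{BFP}. There the transfer costs derivatives, which are recovered by inverting Rumin's Laplacian. Here we average \emph{right} translations. The homotopy is then an integral of dilates of one smooth convolution, whose kernel absorbs the derivatives.

\subsection{Rumin forms}

Let $\G$ be a Carnot group of dimension $n$, with Lie algebra $\mathfrak g=\bigoplus\mathfrak g_i$ and dilations $\delta_t$. Fix an \emph{adapted} metric, i.e.\ a left-invariant Riemannian metric for which the $\mathfrak g_i$ are orthogonal. Forms are read in left-invariant frames, and $|\omega|$ is the sup norm. A form has \emph{pure weight} $w$ if its values are covectors on which $\delta_t^*$ acts by $t^w$. In that case $|\delta_t^*\omega|=t^w|\omega|$. The component of weight $v$ of a form $\omega$ is written $\omega_v$.

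Rumin $k$-forms are the forms with values in a subspace $E_0^k\simeq H^k(\mathfrak g)$ of $\Lambda^k\mathfrak g^*$. Their differential $\dc$ is recalled in Section \ref{sec:rumin}. As in \cite{PR}, let $w_{\min}(k)$ and $w_{\max}(k)$ be the extreme weights occurring in $E_0^k$, with $w_{\max}(-1)=-\infty$ and $w_{\min}(n+1)=+\infty$.

\subsection{Rumin currents}

We keep the definitions of \cite{JP}. Test forms are smooth Rumin forms with compact support, and an $m$-current is a continuous linear functional on test $m$-forms. One sets $\partial_cT=T\circ\dc$ and
\begin{gather*}
\M(T)=\sup_{|\omega|\le1}T(\omega),\qquad \N(T)=\M(T)+\M(\partial_cT),\\
\F(T)=\inf\{\M(S)+\M(R)\,;\,T=S+\partial_cR\}.
\end{gather*}
Clearly, for every test form $\omega$,
\begin{equation}\label{eq:dual}
|T(\omega)|\le\F(T)\max(|\omega|,|\dc\omega|).
\end{equation}
For $K\subset\G$ compact and $\nu>0$, let $S_m(K,\nu)$ be the set of $m$-currents supported in $K$ with $\N(T)\le\nu$. Say that $T$ \emph{has weights $<w$} if it vanishes on all test forms of pure weight $\ge w$.

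\subsection{Examples}

Say that \emph{weights are separated at $m$} if
\begin{equation}\label{eq:gap}
w_{\max}(m-1)<w_{\min}(m)\quad\text{and}\quad w_{\max}(m)<w_{\min}(m+1).
\end{equation}

\begin{exa}
Weights are separated at every $m$ in abelian groups and in Heisenberg groups. The same holds in the Engel group, where the weights in successive degrees are $0;\,1;\,3,4;\,6;\,7$, and in the Cartan group, where they are $0;\,1;\,4;\,6;\,9;\,10$.
\end{exa}

\begin{exa}
In every Carnot group, weights are separated at $m=0$ and $m=1$, because $E_0^1=\mathfrak g_1^*$. By Hodge duality, they are also separated at $m=n-1$ and $m=n$.
\end{exa}

\subsection{Results}

\begin{thm}[Compactness]\label{thm:compact}
In any Carnot group with any adapted metric, the currents $T\in S_m(K,\nu)$ such that
\begin{equation}\label{eq:W}
\begin{gathered}
T\text{ has weights}<w_{\min}(m+1),\\
\partial_cT\text{ has weights}<w_{\min}(m),
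\end{gathered}
\end{equation}
form a compact set for $\F$. In particular, if weights are separated at $m$, then the whole of $S_m(K,\nu)$ is compact for $\F$.
\end{thm}

The same proof gives the compactness of $S_m(K,\nu)$ in products such as $\mathbb H^1\times\R^2$, where \eqref{eq:gap} fails (Proposition \ref{pro:product}). Some hypothesis is nevertheless needed.

\begin{thm}[Counterexample]\label{thm:counter}
There is a $7$-dimensional Carnot group of step $3$, with an adapted metric, carrying $2$-currents $T_\lambda$, $\lambda\ge1$, with the following properties. They have bounded mass, support in a fixed compact set and $\partial_cT_\lambda=0$. As $\lambda\to\infty$ they tend weakly to $0$, but $\liminf\F(T_\lambda)>0$. Hence $S_2(K,\nu)$ is not compact for $\F$, for suitable $K$ and $\nu$.
\end{thm}

In this group $w_{\max}(1)<w_{\min}(2)$ and $w_{\max}(2)=w_{\min}(3)$, so \eqref{eq:gap} cannot be relaxed to weak inequalities. The construction uses a specific metric. We do not know whether every Carnot group has some adapted metric for which compactness holds.

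\section{Preliminaries}

\subsection{Rumin's complex}\label{sec:rumin}

Let $d_0$ be the exterior differential of left-invariant forms, extended linearly over functions. Let $d_0^*$ be its pointwise adjoint and $d_0^{-1}$ its orthogonal pseudo-inverse. By definition, $E_0=\ker d_0\cap\ker d_0^*$. Let $\Pi_0$ be the orthogonal projector onto $E_0$. The only result we use about Rumin's complex is the algebraic statement which defines it.

\begin{pro}[{\cite[Theorem 1]{Ru}, see also \cite[Section 4]{PR}}]
The powers of $1-d_0^{-1}d-dd_0^{-1}$ stabilize to a projector $\Pi_E$ onto
$$
E=\{\omega\,;\,d_0^*\omega=0,\ d_0^*d\omega=0\}.
$$
It satisfies $\Pi_0\Pi_E\Pi_0=\Pi_0$ and $\Pi_E\Pi_0\Pi_E=\Pi_E$.
\end{pro}

On Rumin forms, one defines $\dc=\Pi_0d\,\Pi_E$. Let $I$ be the restriction of $\Pi_E$ to Rumin forms, and let $P=\Pi_0\Pi_E$. Since $\Pi_E$ commutes with $d$, we get
\begin{equation}\label{eq:PI}
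dI=I\dc,\qquad \dc P=Pd,\qquad PI=1,
\end{equation}
and in particular
\begin{equation}\label{eq:E}
\dc\Pi_0\omega=\Pi_0d\omega\qquad\text{for }\omega\in E.
\end{equation}

The operators $I$, $P$ and $\dc$ are left-invariant differential operators. They commute with every automorphism of $\G$ which is diagonal in an orthonormal basis of $\mathfrak g$, since such an automorphism commutes with $d$, $d_0$ and $d_0^*$. This applies to dilations.

\subsection{Smooth convolutions}

A \emph{smooth convolution} is an operator on forms of the type
$$
L\omega(x)=\int k(g)\,\omega(xg)\,dg=\int k(x^{-1}y)\,\omega(y)\,dy,
$$
where $k$ is a smooth matrix-valued function with compact support. It is bounded for the sup norm.

\begin{lem}\label{lem:conv}
Let $L$ be a smooth convolution.
\begin{enumerate}
\item Composing $L$ on either side with a left-invariant differential operator gives a smooth convolution.
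\item If currents $U_j$ have bounded mass, are supported in a fixed compact set $K$ and tend weakly to $0$, then $\M(U_j\circ L)\to0$.
\end{enumerate}
\end{lem}

\begin{pf}
(1) If $X$ is a left-invariant vector field, then $LX$ has kernel $-Xk$, and $XL$ has kernel $\frac{d}{ds}\big|_{s=0}k(\exp(-sX)g)$.

(2) The current $U_j\circ L$ has density $y\mapsto U_j\big(x\mapsto k(x^{-1}y)\big)$. These densities are uniformly bounded, are supported in $K\cdot\operatorname{supp}k$, and tend to $0$ pointwise. Dominated convergence applies.
\end{pf}

\section{Compactness of currents}

\subsection{A homotopy formula}

\begin{pro}\label{pro:homotopy}
For $0<t\le1$, there are a smooth convolution $A_t$ and a continuous operator $H_t$ on test forms, of degrees $0$ and $-1$, such that
\begin{equation}\label{eq:homotopy}
A_t-1=\dc H_t+H_t\dc.
\end{equation}
Moreover, with $C$ independent of $t$ and $\omega$,
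\begin{equation}\label{eq:small}
|(H_t\omega)_v|\le Ct\,|\omega|\qquad\text{if $\omega$ has pure weight $w>v$.}
\end{equation}
\end{pro}

\begin{pf}
Fix $\rho\in C_c^\infty(\G)$ with integral $1$, and write $r_g(x)=xg$. The curve $t\mapsto\delta_tg$, $t\ge 0$, is polynomial in exponential coordinates and starts at the identity. Let $Y_{t,g}$ be the left-invariant vector field which equals its velocity at time $t$. On ordinary differential forms, set
$$
a_t\omega=\int\rho(g)\,r_{\delta_tg}^*\omega\,dg,\qquad
b_t\omega=\int\rho(g)\,r_{\delta_tg}^*\,\iota_{Y_{t,g}}\omega\,dg.
$$
The isotopy $t\mapsto r_{\delta_tg}$ is generated by $Y_{t,g}$. Cartan's formula therefore gives $\partial_ta_t=db_t+b_td$, and $a_0=1$. By \eqref{eq:PI}, the operators
$$
A_t=Pa_tI,\qquad B_t=Pb_tI,\qquad H_t=\int_0^tB_s\,ds
$$
satisfy \eqref{eq:homotopy}. They act continuously on test forms, since the integrands are smooth up to $s=0$ and $\rho$ has compact support.

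The pull-back $r_g^*$ acts on left-invariant forms by a matrix which is smooth in $g$. So $a_t$ and $b_t$ are smooth convolutions for $t>0$. By Lemma \ref{lem:conv}(1), so are $A_t$ and $B_t$.

Finally, $r_{\delta_tg}\circ\delta_t=\delta_t\circ r_g$ and $Y_{t,g}=t^{-1}(\delta_t)_*Y_{1,g}$. Hence $\delta_t^*b_t=t^{-1}b_1\delta_t^*$. As $P$ and $I$ commute with dilations,
$$
B_t=t^{-1}\,\delta_{1/t}^*\,B_1\,\delta_t^*.
$$
Since $B_1$ is bounded for the sup norm, $|(B_t\omega)_v|\le Ct^{w-v-1}|\omega|$ when $\omega$ has pure weight $w$. If $w>v$, the exponent is nonnegative, and integration in $t$ gives \eqref{eq:small}.
\end{pf}

\subsection{Proof of Theorem \ref{thm:compact}}\label{sec:proof}

\begin{pf}
Let $U$ be a normal $m$-current satisfying \eqref{eq:W}. By \eqref{eq:homotopy},
$$
U\circ A_t-U=(\partial_cU)\circ H_t+\partial_c(U\circ H_t).
$$
Every weight on which $U$ is nonzero is smaller than every weight in degree $m+1$. So \eqref{eq:small} gives $\M(U\circ H_t)\le C't\,\M(U)$. In the same way, $\M((\partial_cU)\circ H_t)\le C't\,\M(\partial_cU)$. Therefore
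\begin{equation}\label{eq:key}
\F(U)\le\M(U\circ A_t)+C't\,\N(U).
\end{equation}

Now let $T_j\in S_m(K,\nu)$ satisfy \eqref{eq:W}. These are vector-valued measures on $K$ with bounded mass, so a subsequence converges weakly to a current $T$. Mass is weakly lower semicontinuous and \eqref{eq:W} passes to weak limits. Hence $T$ lies in $S_m(K,\nu)$ and satisfies \eqref{eq:W}. Apply \eqref{eq:key} to $U=T_j-T$. By Lemma \ref{lem:conv}(2),
$$
\limsup_j\F(T_j-T)\le2C't\nu\qquad\text{for all }t\in(0,1].
$$
Thus $\F(T_j-T)\to0$. Under \eqref{eq:gap}, every $m$-current satisfies \eqref{eq:W}, which gives the last assertion.
\end{pf}

\subsection{Products}

\begin{pro}\label{pro:product}
Let $\G=\G_1\times\dots\times\G_k$ carry a product metric. Assume that the weights of each factor are separated in all degrees. Then every $S_m(K,\nu)$ is compact for $\F$.
\end{pro}

\begin{pf}
On wedge products of forms coming from the factors, $d$, $d_0$ and $d_0^*$ obey the Leibniz rule, and $d_0d_0^*+d_0^*d_0$ is the sum of the corresponding operators of the factors. Hence $\Pi_0$ is the tensor product of the projectors of the factors, and a product of elements of the spaces $E(\G_i)$ lies in $E(\G)$. By \eqref{eq:E}, $\dc$ obeys the Leibniz rule on such products. In other words, $\dc=\sum_i\dc^i$, where $\dc^i$ acts in the $i$-th variable with the usual sign rule.

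Let $A^i$ and $H^i$ be the operators of Proposition \ref{pro:homotopy} for $\G_i$ at a scale $t_i$, acting in the $i$-th variable in the same way. Set
$$
A=A^1\cdots A^k,\qquad H=\sum_iA^1\cdots A^{i-1}H^i.
$$
Each $\dc^j$ commutes with all the $A^i$, and anticommutes with $H^i$ for $i\ne j$. So $\dc H+H\dc=A-1$, by telescoping. The operator $A$ is a smooth convolution on $\G$. By \eqref{eq:small} and separation, $H^i$ has norm $O(t_i)$ for the sup norm. Given $\varepsilon>0$, choosing $t_1,\dots,t_k$ in this order makes the norm of $H$ at most $\varepsilon$. Then $\F(U)\le\M(U\circ A)+\varepsilon\,\N(U)$ for all normal $U$, and we conclude as in Section \ref{sec:proof}.
\end{pf}

\section{A counterexample}

We exhibit a group where, at frequency $\lambda$ in one horizontal direction, a block of $\dc$ has the shape $\left(\begin{smallmatrix}\lambda&0\\ \lambda^2&\lambda\end{smallmatrix}\right)$. The inverse of such a matrix does not tend to $0$ as $\lambda\to\infty$, and this is what defeats compactness.

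\subsection{The group}

We omit wedge signs. Let $\mathfrak g^*$ have an orthonormal basis made of $\theta_1,\theta_2,\theta_3$ of weight $1$, $\eta_1,\eta_2,\eta_3$ of weight $2$, and $\tau$ of weight $3$. Write $s_i=\theta_i\eta_i$, and set $d\theta_i=0$,
$$
d\eta_1=2\theta_2\theta_3,\quad d\eta_2=\theta_3\theta_1,\quad d\eta_3=2\theta_1\theta_2,\quad d\tau=-2s_1+2s_2+s_3.
$$
Then $(ds_1,ds_2,ds_3)=-(2,1,2)\,\theta_1\theta_2\theta_3$. So $d(d\tau)=0$, and these equations define a graded Lie algebra. As $d$ is injective on the span of the $\eta_i$ and $\tau$, we have $[\mathfrak g,\mathfrak g]=\mathfrak g_2\oplus\mathfrak g_3$. Thus $\mathfrak g$ is the Lie algebra of a Carnot group $\G$. Let $X_1,X_2,X_3$ be the horizontal fields dual to the $\theta_i$. Let $x$ be the exponential coordinate with $dx=\theta_1$, so that $X_1x=1$ and $X_2x=X_3x=0$.

Let $e_1,e_2,e_3$ be the standard basis of $\mathbb Z^3$. Give $\theta_i$ the multidegree $e_i$, $\eta_i$ the multidegree $(1,1,1)-e_i$, and $\tau$ the multidegree $(1,1,1)$. The weight is the sum of the three entries. The operator $d_0$ preserves multidegrees, and distinct multidegrees are orthogonal. Here are bases for the three multidegrees that we need.
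$$
\begin{array}{c|c|c|c}
&\Lambda^1&\Lambda^2&\Lambda^3\\ \hline
(1,1,1)&\tau&s_1,\ s_2,\ s_3&\theta_1\theta_2\theta_3\\
(2,1,1)&\text{none}&\eta_2\eta_3,\ \theta_1\tau&\theta_1s_2,\ \theta_1s_3\\
(3,1,1)&\text{none}&\text{none}&\theta_1\eta_2\eta_3
\end{array}
$$
Define
\begin{align*}
\xi&=5(s_1+2s_2-2s_3),&\zeta&=\eta_2\eta_3-\theta_1\tau,&\bar\zeta&=\eta_2\eta_3+\theta_1\tau,\\
\alpha&=\theta_1(s_2-2s_3),&\gamma&=\theta_1(2s_2+s_3),&\beta&=\theta_1\eta_2\eta_3.
\end{align*}
The structure equations give $d(\eta_2\eta_3)=d(\theta_1\tau)=-\gamma$, and
\begin{equation}\label{eq:table}
\begin{gathered}
d\xi=d\zeta=0,\qquad d\bar\zeta=-2\gamma,\qquad d\alpha=d\beta=0,\\
\theta_1\xi=2\gamma+6\alpha,\qquad \theta_1\zeta=\theta_1\bar\zeta=\beta.
\end{gathered}
\end{equation}
Also $\xi\perp d\tau$, $\bar\zeta\perp\zeta$ and $\alpha\perp\gamma$. From the table we read the following facts.
\begin{itemize}
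\item All of $\xi,\zeta,\bar\zeta,\alpha,\beta$ are orthogonal to the image of $d_0$.
\item In multidegrees $(1,1,1)$ and $(2,1,1)$, the space $E_0^2$ is spanned by $\xi$ and by $\zeta$ respectively. In particular $\Pi_0\bar\zeta=0$.
\item The covectors $\alpha$ and $\beta$ belong to $E_0^3$.
\end{itemize}
The $2$-covectors of weight $2$ and the covector $\theta_1\theta_2\theta_3$ are exact. The nonzero $2$-covectors of weight $5$ are not closed. So $w_{\min}(2)=3$ and $w_{\max}(2)=w_{\min}(3)=4$.

\subsection{Rumin's differential on $2$-forms}

\begin{lem}\label{lem:ode}
If $f$ and $h$ are smooth functions of $x$ alone, then
$$
\dc(f\xi+h\zeta)=6f'\alpha+(f''+h')\beta.
$$
\end{lem}

\begin{pf}
Let $\omega=f\xi+h\zeta+f'\bar\zeta$. By \eqref{eq:table},
$$
d\omega=f'(2\gamma+6\alpha)+h'\beta+f''\beta-2f'\gamma=6f'\alpha+(f''+h')\beta.
$$
Both $\omega$ and $d\omega$ are orthogonal to the image of $d_0$, so $\omega\in E$. Since $\Pi_0\omega=f\xi+h\zeta$, the result follows from \eqref{eq:E}.
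\end{pf}

For a form $\phi$ and a covector $\sigma$, let $\phi^\sigma=\langle\phi,\sigma\rangle/\langle\sigma,\sigma\rangle$ be the coefficient of $\phi$ along $\sigma$.

\begin{lem}\label{lem:symbol}
For every smooth Rumin $2$-form $\phi$,
$$
(\dc\phi)^\alpha=6X_1\phi^\xi+D_0\phi,\qquad(\dc\phi)^\beta=X_1^2\phi^\xi+D_1\phi.
$$
Here $D_\ell\phi$ is a fixed linear combination of words in $X_1,X_2,X_3$ applied to coefficients of $\phi$, and each word contains $X_1$ at most $\ell$ times.
\end{lem}

\begin{pf}
The operator $\dc$ is left-invariant and commutes with the diagonal automorphisms defined by the multigrading. So its component from multidegree $\mu$ to multidegree $\mu'$ is a combination of words containing each $X_i$ exactly $\mu'_i-\mu_i$ times.

Take $\mu'=(j,1,1)$, with $j=2$ for $\alpha$ and $j=3$ for $\beta$. Only those $\mu$ with $\mu_2,\mu_3\le1$ contribute. As $w_{\min}(2)=3$, they have $\mu_1\ge1$, with equality only for $\mu=(1,1,1)$. This multidegree contributes a constant multiple of $X_1^{j-1}\phi^\xi$, and Lemma \ref{lem:ode} gives the constant. In all other contributions, $X_1$ occurs at most $j-2$ times.
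\end{pf}

\subsection{Proof of Theorem \ref{thm:counter}}

\begin{pf}
Fix a nonzero function $\chi\ge0$ in $C_c^\infty(\G)$, with support $K$. For $\lambda\ge1$, let
$$
u=\cos(\lambda x),\qquad v=6\lambda^{-1}\sin(\lambda x),\qquad\text{so that }v'=6u.
$$
Define a $3$-current and a $2$-current by
$$
R_\lambda(\psi)=\int_\G\chi\,(u\,\psi^\alpha+v\,\psi^\beta),\qquad T_\lambda=\partial_cR_\lambda.
$$
Then $T_\lambda$ is supported in $K$ and $\partial_cT_\lambda=0$. By the Riemann--Lebesgue lemma, $R_\lambda$ tends weakly to $0$, hence so does $T_\lambda$.

\medskip

\emph{The masses are bounded.} By Lemma \ref{lem:symbol},
$$
T_\lambda(\phi)=\int_\G\chi u\,(6X_1\phi^\xi+D_0\phi)+\int_\G\chi v\,(X_1^2\phi^\xi+D_1\phi).
$$
Move all derivatives off $\phi$ by integration by parts, recalling that $X_2$ and $X_3$ annihilate functions of $x$. The terms involving $u'$ or $v''$ add up to $\int\chi\,(v''-6u')\,\phi^\xi=0$. Every other term is the integral of a coefficient of $\phi$, times a fixed derivative of $\chi$ (possibly of order $0$), times one of $u$, $v$, $v'$. These three functions are bounded by $6$. So $\M(T_\lambda)$ is bounded independently of $\lambda$.

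\medskip

\emph{The flat norms do not tend to $0$.} Let
$$
\omega_\lambda=\lambda^{-1}\sin(\lambda x)\,\xi-\cos(\lambda x)\,\zeta.
$$
By Lemma \ref{lem:ode}, $\dc\omega_\lambda=6\cos(\lambda x)\,\alpha$. Thus $|\omega_\lambda|$ and $|\dc\omega_\lambda|$ are at most a constant $C$ independent of $\lambda$, while
$$
R_\lambda(\dc\omega_\lambda)=6\int_\G\chi\cos^2(\lambda x)\longrightarrow3\int_\G\chi>0.
$$

It remains to cut $\omega_\lambda$ off. Let $\kappa_r=\kappa\circ\delta_{1/r}$, where $\kappa\in C_c^\infty(\G)$ takes values in $[0,1]$ and equals $1$ near the identity. Horizontal derivatives of $\kappa_r$ of positive order are $O(1/r)$. For fixed $\lambda$, all horizontal derivatives of the coefficients of $\omega_\lambda$ are bounded. So, for $r$ large depending on $\lambda$, we have $\kappa_r=1$ near $K$ and $|\dc(\kappa_r\omega_\lambda)|\le C+1$. Applying \eqref{eq:dual} to the test form $\kappa_r\omega_\lambda$ gives
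$$
\liminf_{\lambda\to\infty}\F(T_\lambda)\ge\frac{3}{C+1}\int_\G\chi>0.
$$

By \eqref{eq:dual}, flat convergence implies weak convergence, so the only possible flat limit is $0$. Therefore no sequence $T_{\lambda_j}$ with $\lambda_j\to\infty$ converges for $\F$.
\end{pf}

\end{document}
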